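# The complexity of recognizing equistable and general partition graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that recognizing equistable graphs is coNP-complete. It remains so when stable sets have at most four vertices and each vertex lies in at most three maximal stable sets, and it becomes polynomial if either bound is lowered. The same holds for strongly equistable graphs. We also prove that recognizing general partition graphs is complete for $\Theta_2^p=\mathrm P^{\mathrm{NP}[\log]}$. As by-products, we confirm the conjecture of Kloks, Lee, Liu and Müller on triangle graphs and disprove the substitution conjecture of Mahadev, Peled and Sun.

## 1. Introduction

"Maximal" always refers to inclusion, and $w(T)=\sum_{v\in T}w(v)$. A clique is *strong* if it meets every maximal stable set. A graph is

- *equistable* [15] if it has positive vertex weights for which the sets of weight 1 are exactly the maximal stable sets;
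- *strongly equistable* [11] if, for every $\gamma\le1$ and every nonempty vertex set $T$ that is not a maximal stable set, some positive weighting $w$ gives all maximal stable sets weight 1 and has $w(T)\neq\gamma$;
- *general partition* if every edge lies in a strong clique (this is equivalent to the original definition [12]);
- *CIS* if every maximal clique is strong;
- *triangle* if, for every maximal stable set $S$, any two adjacent vertices outside $S$ have a common neighbour in $S$.

These classes form a chain (see [2]):
$$\text{CIS}\subset\text{general partition}\subset\text{strongly equistable}\subset\text{equistable}\subset\text{triangle}.$$

### Previous results

Equistable graphs were introduced by Payan in 1980. The recognition problems for all five classes are listed as open by Boros, Gurvich and Milanič [2]. The best results known to us are the following.

- Milanič, Orlin and Rudolf [13] proved that it is coNP-complete to decide whether a *given* weighting witnesses equistability.
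- Equistability with integer weights at most $k$ is decidable in polynomial time for fixed $k$ [10], and is fixed-parameter tractable in $k$ [8]. Various special classes are also understood, including complements of line graphs of bipartite graphs [1].
- Hoàng [5] proved that deciding whether a graph has a strong clique is NP-hard. Hujdurović, Milanič and Ries [7] studied six problems on strong cliques. Recognizing general partition graphs was the only one left with no hardness result.
- Kloks, Lee, Liu and Müller [9] conjectured that recognizing triangle graphs is coNP-complete.
- In 2026, Tao, Yang and Zang [17] proved that recognizing CIS graphs is coNP-complete. They do not treat the other four classes.

### New results

We determine the complexity of the four remaining problems.

**Theorem 1.** Recognizing equistable graphs, strongly equistable graphs and triangle graphs is coNP-complete in each case.

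For $a,b\in\{1,2,\dots,\infty\}$, let $\mathcal G(a,b)$ be the class of graphs in which every stable set has at most $a$ vertices and every vertex lies in at most $b$ maximal stable sets.

**Theorem 2.** On $\mathcal G(a,b)$, equistability and strong equistability are decidable in polynomial time if $a\le3$ or $b\le2$. Otherwise both are coNP-complete. Hardness holds even for triangle graphs in $\mathcal G(4,3)$ given with the list of all their maximal stable sets.

Recall that $\Theta_2^p$ is the class of problems solvable in polynomial time with $O(\log n)$ queries to an NP oracle.

**Theorem 3.** Recognizing general partition graphs is $\Theta_2^p$-complete. So is deciding whether a graph has a strong clique.

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, equistability has no polynomially checkable certificate, and the general partition property is in neither NP nor coNP.

Our construction also refutes a 1994 conjecture of Mahadev, Peled and Sun [11], recorded as open in [14].

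**Theorem 4.** Strongly equistable graphs are not closed under substitution, even of $K_2$ for a vertex.

### Method and credit

Milanič and Trotignon [14] separated the three middle classes of the chain. They represented maximal stable sets as the stars of a triangle-free graph and chose generic edge weights, so that only linear dependencies among stars can create unwanted sets of weight 1.

We carry this idea to hypergraphs, where the dependencies can encode an NP-complete problem. The dimension argument in Lemma 6 goes back to [11]. Point weights were used in [1] to exhibit dependencies in particular graphs.

The graph $D(H_1(\phi))$ of Section 5 is, up to twins and isolated vertices, the graph of Tao, Yang and Zang. For triangle graphs we add only the observation that it violates the triangle condition when $\phi$ is satisfiable. The hardness results in Theorems 2 and 3 require new constructions.

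## 2. Stars and forced sets

A *hypergraph* $H=(\Omega,E)$ consists of a finite nonempty set of *points* and a finite family of nonempty subsets, the *edges*, covering $\Omega$. Repeated edges are allowed. The *star* $E(p)$ is the family of edges containing $p$. A *matching* is a family of pairwise disjoint edges, and it is *perfect* if it covers $\Omega$.

The *disjointness graph* $D(H)$ has vertex set $E$, with two edges adjacent when they are disjoint. For a graph $H$, this is the complement of its line graph. Call $H$ *admissible* if it has the following two properties.

- **Helly:** every nonempty family of pairwise intersecting edges has a common point.
- **Separation:** for each point $p$, the edges containing $p$ have intersection $\{p\}$.

**Lemma 5.** If $H$ is admissible, the maximal stable sets of $D(H)$ are the stars of $H$, and its strong cliques are the perfect matchings of $H$.

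*Proof.* Stars are stable. By the Helly property, every stable set lies in a star. By separation, $E(p)\subseteq E(q)$ implies $p=q$. Finally, cliques are matchings, and a matching meets every star exactly when it is perfect. ∎

Every graph $G$ is $D(H)$ for an admissible $H$. Take the maximal stable sets as points, and take an edge $\{S:v\in S\}$ for each vertex $v$.

For any hypergraph, let
$$W=\{w\in\mathbb R^E: w(E(p))=1\text{ for all }p\in\Omega\},\qquad W^+=W\cap\mathbb R_{>0}^E.$$
Extending [14], call $H$ *equistarable* if some $w\in W^+$ gives weight 1 only to stars. Call it *strongly equistarable* if $W^+\ne\emptyset$ and no nonempty non-star $T\subseteq E$ has a constant weight $\gamma\le1$ on $W^+$. For admissible $H$, these properties say that $D(H)$ is equistable and strongly equistable, respectively.

For $y\in\mathbb R^\Omega$ and $w\in W$, double counting gives
$$\sum_{e\in E}w(e)\,y(e)=y(\Omega).\tag{1}$$
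Call $T\subseteq E$ *forced, with value $\gamma$*, if some $y\in\mathbb R^\Omega$ satisfies
$$y(e)=1\ \ (e\in T),\qquad y(e)=0\ \ (e\notin T),\qquad y(\Omega)=\gamma.$$
Thus $T$ is forced exactly when its incidence vector $\mathbf 1_T$ is a linear combination of those of the stars.

**Lemma 6.** Suppose $W^+\neq\emptyset$. Then $H$ is equistarable if and only if every forced set of value 1 is a star. It is strongly equistarable if and only if every nonempty forced set of value at most 1 is a star.

*Proof.* By (1), a forced set of value $\gamma$ has weight $\gamma$ throughout $W$. If $T$ is not forced, then $\mathbf 1_T$ is outside the row space of the system defining $W$, so $w(T)$ is not constant on $W$. Each equation $w(T)=\gamma$ then defines a proper affine subspace of $W$. Finitely many such subspaces cannot cover the nonempty, relatively open set $W^+$. ∎

**Lemma 7.** Equistability and strong equistability are in coNP.

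*Proof.* Let $G$ have $n$ vertices and fail the property in question.

If $W^+=\emptyset$, choose at most $n+1$ maximal stable sets whose equations $w(S)=1$ span all the others. Linear programming verifies that this subsystem has no positive solution.

Otherwise, Lemma 6 gives a nonempty set $T$, not a maximal stable set, with $\mathbf 1_T=\sum_S y_S\mathbf 1_S$ and $\sum_S y_S=1$ (respectively $\le1$). By (1), the sum of the coefficients does not depend on the representation. We may therefore use at most $n$ linearly independent maximal stable sets. These sets and $T$ form a certificate, checked by Gaussian elimination. ∎

## 3. Encoding linear constraints by stars

A *form* in the variables $t_0,\dots,t_n$ is a sum of one, two or three terms $\pm t_i$. A variable may be repeated. A list of forms $L_1,\dots,L_k$ is *balanced* if $L_1$ is the single term $t_0$ and $\sum_j\lambda_jL_j=t_0$ for some positive reals $\lambda_j$. A *solution* of the list is a vector $t\in\mathbb R^{n+1}$ with $L_j(t)\in\{0,1\}$ for all $j$.

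### The construction

Given a balanced list, put $N=9k$ and build a hypergraph $H$ as follows.

1. **Blocks.** For $0\le i\le n$ and $h\in\mathbb Z_N$, take a copy of $K_{3,3}$, called block $(i,h)$. It has *plus points* $u_1^{i,h},u_2^{i,h},u_3^{i,h}$ and *minus points* $v_1^{i,h},v_2^{i,h},v_3^{i,h}$. The blocks with first index $i$ form *ring $i$*.

2. **Links.** For all $i,h$, add the edges
$$\ell_{i,h}=\{u_1^{i,h},v_2^{i,h+1}\},\qquad \ell'_{i,h}=\{v_1^{i,h},u_2^{i,h+1}\}.$$

3. **Form edges.** For each $L_j$, add three edges, each with one point for every term of $L_j$. For a term $+t_i$ use the point $u_3$ of a block in ring $i$, and for a term $-t_i$ use the point $v_3$. Use a fresh block each time. The three edges for $L_1$ are singletons, and we call their blocks *anchors*.

4. **Root.** Add a point $\rho$, and a *root edge* $\{\rho,v_3\}$ for the point $v_3$ of each anchor.

Call the edges from steps 2–4 *outer*. Every block point lies in at most one outer edge, and every outer edge meets each block in at most one point.

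**Proposition 8.**

(a) $H$ is admissible, and $D(H)$ is a triangle graph in $\mathcal G(4,3)$.

(b) $W^+\neq\emptyset$.

(c) For every $t\in\mathbb R^{n+1}$ there is $y$ with $y(\Omega)=t_0$, such that $y(e)=L_j(t)$ on the form edges of $L_j$ for each $j$, and $y(e)=0$ on all other edges.

(d) If $t=0$ is the only solution, then $D(H)$ is strongly equistable.

*Proof of (a).* Consider a pairwise intersecting family with at least three edges. If it has two outer edges, then all its outer edges are root edges. No block edge meets two root edges, so $\rho$ is a common point.

Otherwise the family has at least two block edges. Its block edges lie in one bipartite block, so they share a point $p$. An outer edge in the family meets that block only once, and hence contains $p$. This proves the Helly property.

Each point $p$ lies in three edges $\{p,p_1\},\{p,p_2\},\{p,p_3\}$ such that no edge contains two of $p_1,p_2,p_3$. Take its block edges, or the root edges if $p=\rho$. This gives separation. Moreover, for any two edges not containing $p$, one of these three edges is disjoint from both. By Lemma 5, this is the triangle condition.

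Finally, stars have at most four edges and edges have at most three points, so $D(H)\in\mathcal G(4,3)$.

*Proof of (b).* For small $\varepsilon>0$, put $\lambda_1'=1-\varepsilon+\varepsilon\lambda_1$ and $\lambda'_j=\varepsilon\lambda_j$ for $j\ge2$. Then $\sum_j\lambda'_jL_j=t_0$. Give each form edge of $L_j$ weight $\lambda'_j/3$, and each root edge weight $1/3$.

Let $d(i,h)$ be the weight now incident with $u_3^{i,h}$ minus the weight incident with $v_3^{i,h}$. Comparing coefficients of $t_i$ gives $\sum_h d(i,h)=0$; for $i=0$, the root edges cancel the coefficient 1. Also $d(i,h)\to0$ as $\varepsilon\to0$, including at the anchors.

Put $s(i,h)=d(i,0)+\dots+d(i,h)$. Give $\ell_{i,h}$ weight $(1-s(i,h))/2$ and $\ell'_{i,h}$ weight $(1+s(i,h))/2$. For small $\varepsilon$, all outer weights lie in $(0,1)$. In block $(i,h)$, the outer weight on the plus side minus that on the minus side is
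$$d(i,h)-s(i,h)+s(i,h-1)=0.$$

For a block point $p$, let $r(p)>0$ be 1 minus the outer weight at $p$. In each block, $r$ has the same sum $R$ on both sides. Giving the block edge $uv$ weight $r(u)r(v)/R$ completes an element of $W^+$.

*Proof of (c).* Put $y=t_i$ on the plus points of ring $i$, put $y=-t_i$ on its minus points, and put $y(\rho)=t_0$.

*Proof of (d).* Suppose $y(e)\in\{0,1\}$ for all $e$, and $y(\Omega)\le1$. By (b) and Lemma 6, it suffices to show that $y$ is zero or the indicator of a point.

In each block, $y$ is constant on at least one side, since otherwise the sums $y(u)+y(v)$ would take at least three values. Hence each block $\beta$ has a real number $t_\beta$ and a set $Z_\beta$ of its points such that
$$y=t_\beta+\mathbf 1_{Z_\beta}\ \text{ on the plus side},\qquad y=-t_\beta+\mathbf 1_{Z_\beta}\ \text{ on the minus side}.$$
With $Z=\bigcup_\beta Z_\beta$, we get $y(\Omega)=y(\rho)+|Z|$.

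In an anchor $\beta$, the singleton edge and the root edge give $y(u_3)\ge0$ and $y(\rho)+y(v_3)\ge0$. Adding these gives $y(\rho)\ge-|Z_\beta|$. There are three anchors, so
$$1\ge y(\Omega)\ge|Z|-\lfloor |Z|/3\rfloor .$$
Therefore $|Z|\le1$, and at most one outer edge meets $Z$.

If the two links between consecutive blocks $\beta,\beta'$ avoid $Z$, then $t_\beta-t_{\beta'}$ and $t_{\beta'}-t_\beta$ both lie in $\{0,1\}$. Hence $t_\beta=t_{\beta'}$. Each ring is a cycle with at most one exceptional pair of links, so $t_\beta$ has a constant value $t_i$ on ring $i$.

Every form has an edge avoiding $Z$, so $t$ is a solution. By hypothesis $t=0$, and thus $y=\mathbf 1_Z$ away from $\rho$. A root edge avoiding $Z$ shows that $y(\rho)\in\{0,1\}$. So $y$ is a $0/1$ vector with sum at most 1. ∎

### Hardness in Theorem 2

Positive 1-in-3 SAT asks, given triples from $\{1,\dots,r\}$, whether some $x\in\{0,1\}^r$ has sum exactly 1 on every triple. It is NP-complete [16].

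Use real variables $t_0,x_1,\dots,x_r$, and one variable $z_C$ for each triple $C$. Take the following forms:

- $t_0$;
- $x_i$ and $t_0-x_i$, for each $i$;
- $\pm(x_i+x_j-z_C)$ and $\pm(z_C+x_l-t_0)$, for each triple $C=\{i,j,l\}$.

Their sum is $(r+1)t_0$, so the list is balanced. Its solutions are exactly the vectors satisfying
$$t_0,x_i\in\{0,1\},\qquad x_i\le t_0,\qquad z_C=x_i+x_j,\qquad x_i+x_j+x_l=t_0$$
for all $i$ and all triples $C=\{i,j,l\}$.

If the instance is unsatisfiable, zero is the only solution. Then $D(H)$ is strongly equistable by Proposition 8(d), and hence equistable.

If it is satisfiable, there is a solution with $t_0=1$. Proposition 8(c) gives a forced set of value 1. This set contains the three disjoint singleton edges of $L_1$, so it is not a star. Thus $D(H)$ is not equistable.

The hypergraph and all its stars are computable in polynomial time. With Proposition 8(a) and Lemma 7, this proves the hardness part of Theorem 2 and the first two cases of Theorem 1. ∎

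### Proof of Theorem 4

The list $L_1=t_0$, $L_2=t_0+t_0$ is balanced and has only the zero solution. So $G=D(H)$ is strongly equistable. Let $s_1,s_2,s_3$ and $e_1,e_2,e_3$ be the form edges of $L_1$ and $L_2$. By (1) and Proposition 8(c) with $t_0=1$, every $w\in W$ satisfies
$$\sum_i w(s_i)+2\sum_i w(e_i)=1.$$

Obtain $G'$ by substituting $K_2$ for $e_1,e_2,e_3$ in turn, so that each $e_i$ acquires an adjacent twin $e_i'$. Suppose $w$ gives weight 1 to all maximal stable sets of $G'$. These include the maximal stable sets of $G$, so the displayed identity holds. Exchanging twins shows that $w(e_i')=w(e_i)$.

The non-stable set $\{s_i,e_i,e_i':i=1,2,3\}$ therefore has weight 1, and $G'$ is not equistable. Since $G$ and $K_2$ are strongly equistable, one of the three substitutions is a counterexample. ∎

## 4. The polynomial cases

In both cases the maximal stable sets can be listed in polynomial time. For $a\le3$ this is immediate. For $b\le2$ there are at most $2|V(G)|$ of them, and maximal stable sets can be listed in polynomial time per set [18].

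### Stable sets of size at most three

**Lemma 9.** If $G$ is equistable and has no stable set of size four, then some $w\in W$ has $w(v)\ge1/3$ for every vertex $v$.

*Proof.* Let $w_0$ witness equistability. Call a vertex *thin* if it lies in no stable set of size three. Let $J$ be the graph whose edges are the maximal stable sets of size two.

Every edge $uv$ of $J$ has a thin end. Otherwise, take stable triples $S\ni u$ and $S'\ni v$. They are maximal, and they are disjoint by the maximality of $\{u,v\}$. Then $(S\cup S')\setminus\{u,v\}$ has four vertices and weight 1, which is impossible.

On a component $C$ of $J$ with an edge, $w_0$ alternates between two values $c$ and $1-c$. If $c=1/2$, every pair in $C$ is a maximal stable set, so $|C|=2$. Otherwise, every pair with different weights is an edge of $J$. In both cases $C$ is complete bipartite, so one of its sides consists entirely of thin vertices.

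Give weight $2/3$ to one such side in each of these components. Give weight 1 to each vertex that is a maximal stable set by itself, and $1/3$ to all other vertices. Every maximal stable set now has weight 1. ∎

The algorithm uses linear programming to test whether such a $w$ exists, and rejects if not. If it exists, every forced set of value at most 1 has at most three elements, by (1). Test all sets of that size by Gaussian elimination and apply Lemma 6.

### At most two maximal stable sets through each vertex

**Proposition 10.** For hypergraphs whose edges have at most two points, equistarability and strong equistarability are decidable in polynomial time.

*Proof.* Test $W^+\ne\emptyset$ by linear programming, and reject if this fails.

*Step 1: find $\mu\in W$ with values in $\{0,\frac12,1\}$.* Form a bipartite multigraph with two copies $p',p''$ of each point. An edge $\{p,q\}$ lifts to $p'q''$ and $q'p''$, and an edge $\{p\}$ lifts to $p'p''$. Any element of $W^+$ lifts to a fractional perfect matching, so this multigraph has a perfect matching. Let $\mu(e)$ be the number of lifts of $e$ in that matching, divided by $|e|$. Then $\mu\in W$.

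*Step 2: given disjoint $I,O\subseteq E$, decide whether some forced set contains $I$ and avoids $O$.* We seek $y$ with every $y(e)\in\{0,1\}$ and with prescribed values on $I\cup O$. Treat each connected component separately, and let it have $N$ points. There are three cases.

- If it has a singleton edge $\{p\}$, then $y(p)\in\{0,1\}$.
- If it has an odd cycle through $p$, the alternating sum around that cycle shows that $2y(p)$ is an integer of absolute value at most $N$.
- If it has neither, it is bipartite. Adding a constant on one side and subtracting it on the other changes no $y(e)$, so we may assume $y(p)=0$ for some $p$.

Propagating along paths, we may assume that $|y|\le2N$ and $y=z+\theta$. Here $z$ is integral and $\theta\in\{0,\frac12\}$ is constant on the component, with $\theta=0$ if there is a singleton edge.

For each permitted $\theta$, the conditions become integer upper and lower bounds on single variables $z_p$ and on sums $z_p+z_q$. This is a 2-SAT instance of polynomial size, by a standard encoding [6]. Use Boolean variables $[z_p\ge c]$ with the implications $[z_p\ge c+1]\Rightarrow[z_p\ge c]$. Express $z_p+z_q\le d$ by the clauses
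$$\neg[z_p\ge c]\vee\neg[z_q\ge d-c+1],$$
and treat lower bounds symmetrically.

*Step 3: enumerate.* By (1), a forced set $T$ has value $\mu(T)$. If this is at most 1, then $I=T\cap\operatorname{supp}\mu$ has at most two edges.

Try every $I\subseteq\operatorname{supp}\mu$ with $\mu(I)=1$, or with $\mu(I)\le1$ for strong equistarability. For each $I$, list the forced sets with $T\cap\operatorname{supp}\mu=I$ by deciding the other edges one at a time. Step 2 prunes every branch with no completion, so the delay between outputs is polynomial.

Reject as soon as a nonempty non-star appears, and accept if none does. At most $|\Omega|+2$ sets are generated. Correctness follows from Lemma 6. ∎

This completes the proof of Theorem 2. Taking the maximal stars of a graph as points, Proposition 10 also recognizes the equistarable and strongly equistarable graphs of [14] in polynomial time.

## 5. Hypergraphs of formulas, and triangle graphs

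We now allow exponentially many points. Only the disjointness graph has to be computed.

Let $\phi$ be a CNF formula with $n$ variables and $m$ clauses, each on three distinct variables. By adding clauses on fresh variables, we assume that clauses $1,\dots,7$ have pairwise disjoint sets of variables.

A *subcube* of $\{0,1\}^n$ of codimension $c$ is obtained by fixing $c$ coordinates. A *half-cube* $P$ has codimension 1, and $\bar P$ denotes its complement. Pairwise intersecting subcubes have a common point. Two disjoint subcubes lie in complementary half-cubes.

Let $F_j$ be the subcube of assignments falsifying clause $j$. Define
$$B_j=F_j\times\{j\}\quad(1\le j\le m),\qquad \Sigma=\{(\sigma,0):\sigma\text{ satisfies }\phi\},$$
$$\Omega_\phi=\Sigma\cup B_1\cup\dots\cup B_m .$$
For a subcube $Q$, put
$$A(Q)=\{(\sigma,j)\in\Omega_\phi:\sigma\in Q\},\qquad B_j(Q)=A(Q)\cap B_j.$$

For fixed $d\ge1$, let $H_d(\phi)$ have point set $\Omega_\phi$. Its edges are the sets $A(Q)$ and the nonempty sets $B_j(Q)$, where $Q$ has codimension at most $d$. In particular, $\Omega_\phi$ and each $B_j$ are edges.

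Every assignment occurs in some point. So two edges intersect exactly when their projections to the cube ($Q$ or $Q\cap F_j$) intersect and they are not $B$-edges with different indices. Hence $D(H_d(\phi))$ is computable in polynomial time.

**Lemma 11.** $H_d(\phi)$ is admissible.

*Proof.* In a pairwise intersecting family, the projections share an assignment $\sigma$, and all $B$-edges have the same index $j$. Then $(\sigma,j)$ is a common point. If there are no $B$-edges, any point with first coordinate $\sigma$ will do.

For separation, the edges $A(P)$ through $(\sigma,j)$, with $P$ a half-cube, determine $\sigma$. If $j\ge1$, the edge $B_j$ determines $j$. If $j=0$, no other point has first coordinate $\sigma$. ∎

**Proposition 12.** If $\phi$ is unsatisfiable, then $D(H_1(\phi))$ is CIS. If $\phi$ is satisfiable, then it is not a triangle graph.

The first statement is essentially from [17]. We include a proof in our notation.

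*Proof.* Suppose $\phi$ is unsatisfiable, and let $M$ be a matching that is not perfect. It misses a point of some $B_j$. Every edge meets $B_j$ in nothing, in all of $B_j$, or in a half $B_j(P)$. Two disjoint halves cover $B_j$. So the uncovered part of $B_j$ is either $B_j$ or a half, and in both cases it is an edge. Thus $M$ is not maximal. Hence every maximal clique is strong.

Now suppose $\sigma$ satisfies $\phi$. The disjoint edges $B_1,B_2$ avoid the point $(\sigma,0)$. Any edge through this point is $A(Q)$ with $Q$ fixing at most one variable. It meets $B_1$ or $B_2$, because clauses 1 and 2 share no variable. So the triangle condition fails. ∎

A violation of the triangle condition can be checked in polynomial time, so Theorem 1 is proved. Proposition 12 also shows that every class between CIS and triangle graphs is coNP-hard to recognize.

## 6. General partition graphs

### Membership in $\Theta_2^p$

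Let $G$ have $n$ vertices, and let $r\le n+1$ be the rank of the vectors $(\mathbf 1_S,1)$, where $S$ ranges over the maximal stable sets. The statement "$r\ge k$" is in NP, so binary search finds $r$ with $O(\log n)$ queries.

A clique $K$ is strong exactly when $(\mathbf 1_K,-1)$ is orthogonal to all these vectors. It suffices to check this on a basis. So one more NP query decides whether $G$ is general partition:

> Do there exist $r$ maximal stable sets with linearly independent vectors $(\mathbf 1_S,1)$ and, for each edge of $G$, a clique that contains it and meets all $r$ sets?

Asking instead for a single clique meeting all $r$ sets decides whether $G$ has a strong clique.

### Extending matchings in $H_6(\phi)$

Call a subset of $\Omega_\phi$ *tileable* if it is a possibly empty disjoint union of edges of $H_6(\phi)$.

**Lemma 13.** Every matching of at most two edges in $H_6(\phi)$ extends to a perfect matching. The set $\Sigma$ is tileable if and only if $\phi$ is unsatisfiable.

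*Proof.* A subcube of codimension at most 6 meets one of $F_1,\dots,F_7$. So no edge lies inside $\Sigma$, which proves the second statement. For the first, we use two facts.

(i) *If $Q\subseteq P$ are subcubes and $\operatorname{codim}Q\le6$, then $A(P)\setminus A(Q)$ and $B_j(P)\setminus B_j(Q)$ are tileable.*

Indeed, $P$ is partitioned by the subcubes of $P$ that fix the same coordinates as $Q$.

(ii) *If $J\subseteq\{1,\dots,m\}$ and $\operatorname{codim}P+3|J|\le6$, then $A(P)\setminus\bigcup_{j\in J}B_j$ is tileable.*

To see this, split $P$ into subcubes $R$ by fixing the variables of the clauses in $J$. If $R$ misses every $F_j$ with $j\in J$, use the edge $A(R)$. Otherwise $R$ lies in one of these $F_j$, and so contains no satisfying assignment. In that case use the nonempty sets $B_l(R)$ with $l\notin J$.

The empty matching extends because $\Omega_\phi$ is an edge. The complement of a single edge is tileable by (i) and (ii), applied to the whole cube. For two disjoint edges there are four cases.

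1. **$A(Q)$ and $A(Q')$.** Choose a half-cube $P\supseteq Q$ with $\bar P\supseteq Q'$. Apply (i) in $P$ and in $\bar P$.

2. **$B_j(Q)$ and $B_k(Q')$, with $j\neq k$.** Tile $\Omega_\phi\setminus(B_j\cup B_k)$ by (ii). Tile the rest of $B_j$ and of $B_k$ by (i).

3. **$B_j(Q)$ and $B_j(Q')$.** Both $Q$ and $Q'$ meet $F_j$, but the three subcubes have no common point. Hence $Q\cap Q'=\emptyset$. Choose $P$ as in case 1. Tile $\Omega_\phi\setminus B_j$ by (ii), and the rest of $B_j(P)$ and $B_j(\bar P)$ by (i).

4. **$A(Q)$ and $B_j(Q')$.** Choose a half-cube $P\supseteq Q'\cap F_j$ with $\bar P\supseteq Q$. Tile $A(\bar P)\setminus A(Q)$ by (i), and $A(P)\setminus B_j$ by (ii). It remains to tile $B_j(P)\setminus B_j(Q')$. The coordinate fixed by $P$ is fixed to the same value by $Q'$ or by $F_j$. So either $P\supseteq Q'$ or $B_j(P)=B_j$, and (i) applies in both cases. ∎

### An implication gadget

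An instance $\psi$ of Exact Cover consists of a set $U$ and a family $\mathcal S$ of nonempty subsets covering $U$. It is *solvable* if some subfamily partitions $U$. This problem is NP-complete [3]. By duplicating sets, we may assume each element lies in at least two members of $\mathcal S$.

**Proposition 14.** From $\phi$ and $\psi$ one can compute graphs $G$ and $G^*$ in polynomial time such that the following are equivalent:

1. $\phi$ is unsatisfiable or $\psi$ is solvable;
2. $G$ has a strong clique;
3. $G^*$ is a general partition graph.

*Proof.* We build three hypergraphs.

**The hypergraph $(Y,\mathcal F)$.** Let $Y$ consist of $U$ and two new points $a_{x,S},b_{x,S}$ for each incidence $x\in S\in\mathcal S$. The edges in $\mathcal F$ are
$$f_S=\{a_{x,S}:x\in S\},\qquad\{a_{x,S},b_{x,S}\},\qquad\{b_{x,S},x\}.$$
A pairwise intersecting family containing an edge of the first two types has at most two members. Any other such family shares a point $x\in U$. Each point is the intersection of two edges. So $(Y,\mathcal F)$ is admissible.

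A perfect matching uses all the edges $\{b_{x,S},x\}$ with $x\in S$ if it uses $f_S$, and none of them otherwise. It follows that $(Y,\mathcal F)$ has a perfect matching exactly when $\psi$ is solvable.

**The hypergraph $K$.** Take the disjoint union of $H_6(\phi)$ and $(Y,\mathcal F)$. Add points $q_0,\dots,q_m$ and edges
$$C_j=B_j\cup\{q_j\}\quad(1\le j\le m),\qquad g=\{q_0,\dots,q_m\},\qquad g'=\{q_0\}\cup Y.$$
Put $X=g\cup g'$. The new points are separated, since $g\cap g'=\{q_0\}$ and $g\cap C_j=\{q_j\}$.

For the Helly property, first consider a pairwise intersecting family containing some $C_j$. Either it is $\{C_j,g\}$, or all its other members belong to $H_6(\phi)$. In the latter case, replace $C_j$ by $B_j$ and use Lemma 11. A family with no $C_j$ lies in $H_6(\phi)$ or consists of subsets of $X$. Among the latter, $g$ meets only $g'$, and $g'$ contains every edge of $\mathcal F$. So $K$ is admissible.

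A perfect matching of $K$ covers $q_0$ by $g$ or by $g'$.

- If it uses $g$, it must cover $Y$ by edges of $\mathcal F$, while $\Omega_\phi$ can be covered by a single edge. This is possible exactly when $\psi$ is solvable.
- If it uses $g'$, it must use every $C_j$ and then tile $\Sigma$. By Lemma 13, this is possible exactly when $\phi$ is unsatisfiable.

By Lemma 5, statements 1 and 2 are equivalent for $G=D(K)$.

**The hypergraph $K^*$.** For each $x\in X$, add points $x^1,x^2$ to $K$. For $s=1,2$, add the edges
$$\{x,x^s\}\ \text{ and }\ \{x^s\}\quad(x\in X),\qquad X^s=\{x^s:x\in X\}.$$
Separation is clear. Consider a pairwise intersecting family.

- If it contains $X^s$ or some $\{x^s\}$, then all its members are new edges with the same index $s$. Those other than $X^s$ involve the same $x$, so there is a common point.
- Otherwise, if it contains some $\{x,x^s\}$, then all its members contain $x$.
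- Otherwise it is a family in $K$.

So $K^*$ is admissible.

The matching $\{X^1,X^2\}$ extends to a perfect matching exactly when $K$ has a perfect matching. We claim that every other two-edge matching $M$ of $K^*$ extends.

Call $x\in X$ *stranded* if $M$ covers $x^1$ and $x^2$ but not $x$. In that case, $M$ consists of one of $X^1,\{x^1\}$ and one of $X^2,\{x^2\}$. Since $M\ne\{X^1,X^2\}$, the stranded point is unique. Also $M$ covers no point of $K$, so we may add to $M$ an edge $g$ or $g'$ containing $x$.

Now no point is stranded, and at most two edges of $M$ meet $\Omega_\phi$. Their intersections with $\Omega_\phi$ are disjoint edges of $H_6(\phi)$. Cover the rest of $\Omega_\phi$ by Lemma 13. Cover each remaining $x\in X$ by an edge $\{x,x^s\}$ with $x^s$ uncovered. Finish with singletons. This proves the claim.

By Lemma 5, statements 2 and 3 are equivalent for $G^*=D(K^*)$. Both graphs are computable in polynomial time, since only polynomially many explicit points and edges were added to $H_6(\phi)$. ∎

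### Hardness in Theorem 3

We use Wagner's criterion [19]; see also [4].

> Consider lists $\phi_1,\dots,\phi_{2k}$ of 3-CNF formulas in which the satisfiable formulas form an initial segment. A language $\Lambda$ is $\Theta_2^p$-hard if some polynomial-time map sends such a list into $\Lambda$ exactly when the number of satisfiable formulas is odd.

Since $\Theta_2^p$ is closed under complement, "odd" may be replaced by "even". The number is even exactly when, for every $i$, either $\phi_{2i-1}$ is unsatisfiable or $\phi_{2i}$ is satisfiable.

Convert $\phi_{2i}$ into an equivalent Exact Cover instance $\psi_i$. Let $G_i$ and $G_i^*$ be the graphs given by Proposition 14 for $(\phi_{2i-1},\psi_i)$.

A maximal stable set of a disjoint union consists of one maximal stable set from each part. So the disjoint union of the $G_i^*$ is general partition exactly when every $G_i^*$ is.

The maximal stable sets of a join are those of its parts. So the join of the $G_i$ has a strong clique exactly when every $G_i$ does.

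By Proposition 14, each of these two conditions holds exactly when the number of satisfiable formulas is even. This proves Theorem 3. ∎

## References

1. E. Boros, N. Chiarelli, M. Milanič, *Equistarable bipartite graphs*, arXiv:1502.06343.
2. E. Boros, V. Gurvich, M. Milanič, *On equistable, split, CIS, and related classes of graphs*, arXiv:1505.05683.
3. M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979.
4. E. Hemaspaandra, L. A. Hemaspaandra, J. Rothe, *Exact analysis of Dodgson elections*, J. ACM 44 (1997).
5. C. T. Hoàng, *Efficient algorithms for minimum weighted colouring of some classes of perfect graphs*, Discrete Appl. Math. 55 (1994).
6. D. S. Hochbaum, N. Megiddo, J. Naor, A. Tamir, *Tight bounds and 2-approximation algorithms for integer programs with two variables per inequality*, Math. Programming 62 (1993).
7. A. Hujdurović, M. Milanič, B. Ries, *Detecting strong cliques*, arXiv:1808.08817.
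8. E. J. Kim, M. Milanič, O. Schaudt, *Recognizing k-equistable graphs in FPT time*, arXiv:1503.01098.
9. T. Kloks, C.-M. Lee, J. Liu, H. Müller, *On the recognition of general partition graphs*, Proc. WG 2003.
10. V. E. Levit, M. Milanič, D. Tankus, *On the recognition of k-equistable graphs*, Proc. WG 2012.
11. N. V. R. Mahadev, U. N. Peled, F. Sun, *Equistable graphs*, J. Graph Theory 18 (1994).
12. K. McAvaney, J. Robertson, D. DeTemple, *A characterization and hereditary properties for partition graphs*, Discrete Math. 113 (1993).
13. M. Milanič, J. Orlin, G. Rudolf, *Complexity results for equistable graphs and related classes*, Ann. Oper. Res. 188 (2011).
14. M. Milanič, N. Trotignon, *Equistarable graphs and counterexamples to three conjectures on equistable graphs*, arXiv:1407.1670.
15. C. Payan, *A class of threshold and domishold graphs: equistable and equidominating graphs*, Discrete Math. 29 (1980).
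16. T. J. Schaefer, *The complexity of satisfiability problems*, Proc. STOC 1978.
17. R. Tao, M. Yang, W. Zang, *How difficult is it to recognize CIS graphs?*, arXiv:2608.11289.
18. S. Tsukiyama, M. Ide, H. Ariyoshi, I. Shirakawa, *A new algorithm for generating all the maximal independent sets*, SIAM J. Comput. 6 (1977).
19. K. W. Wagner, *More complicated questions about maxima and minima, and some closures of NP*, Theoret. Comput. Sci. 51 (1987).
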